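\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\def\a{\mathbf{a}}
\def\b{\mathbf{b}}
\def\f{\mathbf{f}}
\def\h{\mathbf{h}}
\def\rr{\mathbf{r}}
\def\uu{\mathbf{u}}
\def\vv{\mathbf{v}}
\def\x{\mathbf{x}}
\def\F{\mathbf{F}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\M{\mathcal{M}}
\def\R{\mathcal{R}}
\def\Sym{\mathfrak{S}}
\def\GL{\mathrm{GL}}
\def\id{\mathrm{id}}
\DeclareMathOperator{\ord}{ord}

\title{Hypergeometric Series with Unit Shifts at Unit Argument:\\ Classification of Two-Term and Multi-Term Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

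\begin{document}
\maketitle

\begin{abstract}
We determine, for all $p\ge2$ and $m\ge0$, the two-term transformations of ${}_{p+m+1}F_{p+m}(1)$ with $m$ unit shifts. The remaining parameters are assumed to be independent on each side and to change affinely with rational linear part, and the prefactor is assumed to be of gamma type. For $p=2$ the possible changes of parameters form the group $\Z^5\rtimes\Sym_5$ generated by Thomae's group and integer translations. For $p\ge3$ only permutations and integer translations are possible. The theorem contains the ${}_5F_4$ transformation of \c{C}etinkaya, Karp and Prilepkina, shows exactly in which orders it has analogues, and proves a conjecture of Karp and Prilepkina. We also decide when finitely many such series are linearly dependent over sums of functions of gamma type. In particular, a relation between inequivalent series has at least $p+1$ terms, and this bound is attained.
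\end{abstract}

\noindent\emph{Key words:} generalized hypergeometric function; Thomae relations; unit shift; integral parameter differences; contiguous relations; difference module

\smallskip
\noindent\emph{2020 Mathematics Subject Classification:} 33C20; 39A06; 12H10

\section{Introduction and preliminaries}

All hypergeometric series below are taken at the argument $1$, which is suppressed in the notation. For a vector $\a$, the symbols $\Gamma(\a)$ and $(\a)_n$ denote products over its components, $\a+\beta$ is formed componentwise, and $\a_{[i]}$ is $\a$ with the $i$-th component deleted. Given $p\ge2$, a vector $\rr=(\a;\b)\in\C^{p+1}\times\C^p$ and a polynomial $P$, put
\begin{equation}\label{eq:F}
F(\rr;P)=\sum_{n=0}^\infty\frac{(\a)_n}{(\b)_n\,n!}P(n),\qquad
\nu=\nu(\rr)=\sum_{j=1}^pb_j-\sum_{i=1}^{p+1}a_i .
\end{equation}
A top parameter $f+1$ paired with a bottom parameter $f$ is called a unit shift. Since $(f+1)_n/(f)_n=1+n/f$, we have
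\[
{}_{p+m+1}F_{p+m}\!\left(\begin{matrix}\a,\f+1\\ \b,\f\end{matrix}\right)
=F\bigg(\rr;\prod_{i=1}^m\Big(1+\frac{x}{f_i}\Big)\bigg).
\]
Larger positive integral differences are covered in the same way. The series \eqref{eq:F} converges for $\operatorname{Re}\nu>\deg P$ and extends meromorphically to all $\rr$. It is holomorphic wherever no $b_j$ lies in $-\N_0$ and either $\operatorname{Re}\nu>\deg P$ or $\nu\notin\Z$. For $P=1$ see \cite{Buhring,Norlund} or \cite[Section~3]{CKP}. The general case follows from $F(\rr;x(x-1)\cdots(x-k+1))=F(\rr+k;1)(\a)_k/(\b)_k$.

The model two-term transformation is Thomae's formula \cite[Corollary~3.3.6]{AAR}
\begin{equation}\label{eq:Thomae}
{}_3F_2\!\left(\begin{matrix}a,b,c\\ d,e\end{matrix}\right)
=\frac{\Gamma(d)\Gamma(e)\Gamma(\nu)}{\Gamma(c)\Gamma(\nu+a)\Gamma(\nu+b)}\,
{}_3F_2\!\left(\begin{matrix}\nu,d-c,e-c\\ \nu+a,\nu+b\end{matrix}\right).
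\end{equation}
Together with permutations it generates the symmetric group $\Sym_5$, see \cite{BLS,Whipple}. Kim, Rathie and Paris \cite{KRP} extended another element of this group to any number of unit shifts, using the transformations of Miller and Paris \cite{MP}. For recent work on such extensions see \cite{Bakhtin,Karp}. \c{C}etinkaya, Karp and Prilepkina \cite[Theorem~4.1]{CKP} proved that
\begin{equation}\label{eq:CKP}
{}_5F_4\!\left(\begin{matrix}a,b,c,f+1,h+1\\ d,e,f,h\end{matrix}\right)
=\frac{\Gamma(d)\Gamma(e)\Gamma(s)\,F\big((s,d-c-2,e-c-2;s+a,s+b);P_2\big)}{fh\,\Gamma(c)\Gamma(s+a)\Gamma(s+b)},
\end{equation}
where $s=d+e-a-b-c-2$ and $P_2$ is an explicit quadratic. They expected analogues in higher orders for a suitable number of unit shifts. For ${}_4F_3$ with one unit shift, Karp and Prilepkina \cite[Section~3]{KP} conjectured that the known transformations generate all others. We are not aware of a converse to any of these existence results. Our purpose is to prove one for all $p$ and $m$.

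We first make the problem precise. Let $\uu\in\C^N$ be the independent variables of an identity, let $K=\C(\uu)$, and let $\M$ be the field of meromorphic functions on $\C^N$. Write $\phi^{\vv}(\uu)=\phi(\uu+\vv)$. A dot denotes the linear part of an affine map.
\begin{itemize}
\item A \emph{free vector of order $p\ge2$} is a surjective affine map $\rr=(\a;\b)\colon\C^N\to\C^{2p+1}$ such that $\dot\rr$ has rational coefficients.
\item A nonzero $C\in\M$ is of \emph{gamma type} if, for some $q\in\N$, we have $C^{\vv}/C\in K$ for all $\vv\in q\Z^N$.
\end{itemize}
Functions of gamma type form a multiplicative group. It contains nonzero rational functions, exponentials of affine forms, gamma functions of nonconstant affine forms with rational linear part, and all nonzero $q\Z^N$-periodic meromorphic functions. A \emph{two-term transformation} is an identity
\begin{equation}\label{eq:two}
F(\rr;P)=C\,F(\rr';Q)\not\equiv0,
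\end{equation}
where $\rr$, $\rr'$ are free, $C$ is of gamma type and $P,Q\in K[x]$. The degrees of $P$ and $Q$ are arbitrary, and their zeros need not be rational in $\uu$. Thus \eqref{eq:CKP} is of this form with $\uu=(a,b,c,d,e,f,h)$.

Our approach is to compare the systems of contiguous relations satisfied by the two sides of \eqref{eq:two}. These systems have rank $p$, so the factor $C$ changes their determinants only by a $p$-th power. The zeros and poles of the determinant, counted modulo $p$, are therefore invariant. Up to integer translations this leaves finitely many candidates for $\rr'$, and the unwanted ones are excluded by a local argument.

The plan is as follows. In Section~\ref{s2} we compute the determinant of the contiguous system and prove that the system is irreducible. Section~\ref{s3} lists the changes of parameters compatible with the determinant. Section~\ref{s4} contains the main result, Theorem~\ref{th:main}, which describes all identities \eqref{eq:two}. It settles the question on higher orders from \cite{CKP} (Corollary~\ref{cor:orders}) and the conjecture from \cite{KP} (Corollary~\ref{cor:KP}). Relations with any number of terms are treated in Section~\ref{s5}, see Theorem~\ref{th:multi}.

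\section{Contiguous matrices}\label{s2}

Ebisu and Iwasaki \cite{EI} computed the contiguous matrices of ${}_3F_2(1)$ and their determinants. They proved the linear independence of two contiguous functions by passing to principal parts, a device that we borrow in Lemma~\ref{lm:simple}. Earlier, Wimp \cite{Wimp} used irreducibility of a recurrence to show that ${}_3F_2(1)$ has no expression by gamma functions. That determinants of such systems are gamma products is a general phenomenon, see \cite{LS}. We give direct proofs of what is needed for arbitrary $p$.

Each argument below involves finitely many free vectors $\rr$ and functions $C$ of gamma type. We take $\Lambda=q\Z^N$ such that $\dot\rr\vv$ is an integer vector and $C^{\vv}/C\in K$ for all of them and all $\vv\in\Lambda$. We may always replace $q$ by a multiple. A \emph{module} is a finite-dimensional $K$-subspace of some $\M^n$ invariant under the shifts by $\Lambda$. It is \emph{simple} if it is nonzero and has no proper nonzero submodule. Multiplication by a function of gamma type preserves both notions.

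For a free vector $\rr$ of order $p$ define
\begin{gather*}
M(\rr)=\{F(\rr;P)\colon P\in K[x]\},\qquad
\F(\rr)=\big(F(\rr;1),F(\rr;x),\dots,F(\rr;x^{p-1})\big)^{\top},\\
Y(\rr)=\frac{\Gamma(\a)}{\Gamma(\b)}\F(\rr).
\end{gather*}
We use the convention $b_{p+1}=1$, while $\b$ still has $p$ components. Put
\[
A(x)=\prod_{i=1}^{p+1}(x+a_i),\qquad B(x)=\prod_{j=1}^{p+1}(x+b_j-1),\qquad
\nabla_{\rr}R=A(x)R(x+1)-B(x)R(x).
\]
Finally, let $L$ be the set of affine forms
\begin{equation}\label{eq:L}
\ell_{ij}=1+a_i-b_j\quad(1\le i,j\le p+1),\qquad \ell_0=\nu-p+1 .
\end{equation}

\begin{Lemma}\label{lm:contig}
We have $F(\rr;\nabla_{\rr}R)=0$ for all $R\in K[x]$, and every $P\in K[x]$ is congruent modulo $\nabla_{\rr}K[x]$ to a polynomial of degree less than $p$. For each $\vv\in\Lambda$ there is $S_{\vv}\in\GL_p(K)$ such that $Y=Y(\rr)$ satisfies
\begin{equation}\label{eq:system}
Y^{\vv}=S_{\vv}Y,
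\end{equation}
and
\begin{equation}\label{eq:det}
\det S_{\vv}=\pm\prod_{\ell\in L}\frac{\Gamma(\ell(\rr+\dot\rr\vv))}{\Gamma(\ell(\rr))}.
\end{equation}
Moreover, $M(\rr+\mathbf n)=M(\rr)$ for all $\mathbf n\in\Z^{2p+1}$.
\end{Lemma}

\begin{proof}
By analytic continuation we may assume that the parameters are generic and $\operatorname{Re}\nu$ is large. We have
\begin{equation}\label{eq:w}
\frac{\Gamma(\a)}{\Gamma(\b)}F(\rr;P)=\sum_{x\in\Z}w(x)P(x),\qquad
w(x)=\frac{\Gamma(\a+x)}{\Gamma(\b+x)\Gamma(1+x)}.
\end{equation}
Since $w(x+1)B(x+1)=w(x)A(x)$, the sum telescopes to zero for $P=\nabla_{\rr}R$. The polynomial $\nabla_{\rr}x^k$ has degree $k+p$ and leading coefficient $k+p-\nu\ne0$. This proves the first two claims.

Let $\chi=\nabla_{\rr}1=A-B$ and $\x=(1,x,\dots,x^{p-1})^\top$. Let $X$ be the matrix over $K$ defined by $x\,\x\equiv X\x \pmod\chi$. The step $a_i\to a_i+1$ multiplies $w(x)$ by $x+a_i$, and hence multiplies $Y$ by $X+a_i$. Likewise the step $b_j\to b_j-1$ multiplies $Y$ by $X+b_j-1$. From $\det(X+t)=(-1)^p\chi(-t)/(p-\nu)$ we get
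\[
\det(X+a_i)=\frac{1}{p-\nu}\prod_{j=1}^{p+1}\ell_{ij},\qquad
\det(X+b_j-1)=\frac{(-1)^p}{p-\nu}\prod_{i=1}^{p+1}\ell_{ij}.
\]
Up to sign, these are the factors by which the two steps multiply $\prod_{\ell\in L}\Gamma(\ell)$. Composing the steps and their inverses gives the remaining claims.
\end{proof}

\begin{Lemma}\label{lm:simple}
The module $M(\rr)$ is simple, and the components of $\F(\rr)$ form a basis of it over $K$. In particular, $F(\rr;P)\equiv0$ if and only if $P\in\nabla_{\rr}K[x]$.
\end{Lemma}

\begin{proof}
As $\dot\rr$ is rational and surjective, there is $\vv\in\Lambda$ with $\dot\rr\vv=(n,0,\dots,0)$, $n\ge1$. Let $S$ be the product of the $n$ shifted matrices $X+a_1$ for which $Y^{\vv}=SY$. We claim that a nonzero subspace $E\subset K^p$ of row vectors invariant under $\xi\mapsto\xi^{\vv}S$ equals $K^p$.

Let $\bar X$ be defined like $X$, with $\chi$ replaced by
\[
\bar\chi=\prod_{i=1}^{p+1}(x+\dot a_i)-x\prod_{j=1}^p(x+\dot b_j).
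\]
This polynomial has degree $p$ in $x$ and leading coefficient $-\dot\nu$. With $D=\operatorname{diag}(1,z,\dots,z^{p-1})$ we have $z^{-1}D^{-1}X(z\uu)D=\bar X+O(1/z)$ as $z\to\infty$, and the same holds after any fixed shift of the parameters. Hence
\[
z^{-n}D^{-1}S(z\uu)D=\bar S+O(1/z),\qquad \bar S=(\bar X+\dot a_1)^n .
\]
Every nonzero $\xi\in K^p$ has a nonzero principal part $\bar\xi\in K^p$, defined by $\xi(z\uu)D=z^{k}(\bar\xi+O(1/z))$ with $k\in\Z$. Let $\bar E\ne0$ be the $K$-span of the principal parts of the elements of $E$. A nonzero minor of principal parts is the leading term of the corresponding minor of the vectors themselves, so $\dim\bar E\le\dim E$. The vectors $\xi$ and $\xi^{\vv}$ have the same principal part. Therefore $\bar\xi\bar S$, if nonzero, is the principal part of $\xi^{\vv}S$. Thus $\bar E\bar S\subset\bar E$.

The forms $\dot a_i$, $\dot b_j$ are part of a coordinate system on $\C^N$. As a polynomial in $\dot a_1$, $\bar\chi$ has degree one and coprime coefficients. It is therefore irreducible in $\C[\uu,x]$, and so in $K[x]$. Identify $K^p$ with the field $K[x]/(\bar\chi)$, so that $\bar S$ becomes multiplication by $(x+\dot a_1)^n$. The eigenvalues of $\bar S$ are distinct. Indeed, the specialization $\dot b_j=\dot a_{j+1}$ turns $\bar\chi$ into $\dot a_1\prod_{i\ge2}(x+\dot a_i)$ and the eigenvalues into $(\dot a_1-\dot a_i)^n$, $2\le i\le p+1$. Consequently $(x+\dot a_1)^n$ generates the field over $K$, and $\bar E$ is a nonzero ideal in it. Hence $\dim\bar E=p$, which proves the claim.

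Now let $V$ be a submodule of $M(\rr)\Gamma(\a)/\Gamma(\b)$, and apply the claim to $E=\{\xi\colon\xi Y\in V\}$. For $V=0$ we have $E\ne K^p$, because $F(\rr;1)\not\equiv0$. Hence $E=0$, and the components of $Y$ are independent. For $V\ne0$ we get $E=K^p$, which proves simplicity.
\end{proof}

Let $\rr'=(\a';\b')$ be another free vector of order $p$. A \emph{companion of $Y(\rr)$ with parameters $\rr'$} is a solution of \eqref{eq:system}, for all $\vv\in\Lambda$, of the form $C\,T\,\F(\rr')$, where $C$ is of gamma type and $T\in\GL_p(K)$. Write it as $\hat CTY(\rr')$ and let $S'_{\vv}$ be the matrices attached to $\rr'$. By Lemma~\ref{lm:simple}, the companion property is equivalent to
\begin{equation}\label{eq:gauge}
S_{\vv}T=c_{\vv}T^{\vv}S'_{\vv}\quad(\vv\in\Lambda),\qquad\text{where}\quad c_{\vv}=\hat C^{\vv}/\hat C\in K^\times .
\end{equation}

\begin{Lemma}\label{lm:schur}
If $C_1T_1\F(\rr')$ and $C_2T_2\F(\rr')$ are companions of $Y(\rr)$, then $T_2=\gamma T_1$ with $\gamma\in K^\times$.
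\end{Lemma}

\begin{proof}
By \eqref{eq:gauge}, the matrix $U=T_2T_1^{-1}$ satisfies $S_{\vv}U=e_{\vv}U^{\vv}S_{\vv}$ with $e_{\vv}\in K^\times$. For $\delta=\det U$ this gives $\delta/\delta^{\vv}=e_{\vv}^p$. An irreducible polynomial $\varphi$ has infinitely many non-proportional $\Lambda$-translates, so $\ord_\varphi\delta^{\vv}=0$ for some $\vv$. Hence $p$ divides $\ord_\varphi\delta$ for every $\varphi$, and $\delta$ is a $p$-th power in $K$.

Dividing $U$ by a scalar, we may assume $\delta=1$. Then each $e_{\vv}$ is a $p$-th root of unity. Iterating the equation for $U$ gives $e_{p\vv}=e_{\vv}^p=1$, so after replacing $\Lambda$ by $p\Lambda$ we have $S_{\vv}U=U^{\vv}S_{\vv}$. The coefficients of the characteristic polynomial of $U$ are now rational and periodic, hence constant. Let $\lambda\in\C$ be an eigenvalue. The components of $(U-\lambda)Y$ span a submodule of dimension less than $p$. It is zero by Lemma~\ref{lm:simple}, and so $U=\lambda$.
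\end{proof}

\section{Admissible changes of parameters}\label{s3}

Let $G_p$ be the group of affine maps of $\C^{2p+1}$ generated by integer translations, permutations of $\a$, permutations of $\b$ and, for $p=2$ only, Thomae's map
\[
\tau(a,b,c;d,e)=(\nu,d-c,e-c;\nu+a,\nu+b).
\]
The local solutions of the hypergeometric differential equation at $0$ and $\infty$ have the parameters
\begin{gather*}
\sigma_j\rr=(\a+1-b_j;\ \b_{[j]}+1-b_j,\ 2-b_j)\quad(1\le j\le p),\qquad \sigma_{p+1}\rr=\rr,\\
\kappa_i\rr=(1+a_i-\b,\ a_i;\ 1+a_i-\a_{[i]})\quad(1\le i\le p+1).
\end{gather*}
These maps preserve $\nu$. Let $W_p$ be the group generated by them and $G_p$.

The vector $\rr$ is determined by the matrix $(\ell_{ij})$ from \eqref{eq:L}, whose rows and columns we call \emph{lines}. Permutations of $\a$ permute the rows, and permutations of $\b$ permute the first $p$ columns. The map $\sigma_p$ interchanges the last two columns, and $\kappa_{p+1}$ transposes the matrix. The top parameters of $\sigma_j\rr$ form the $j$-th column, and those of $\kappa_i\rr$ form the $i$-th row. For $p=2$ we use the coordinates introduced by Whipple \cite{Whipple}, see also \cite[Section~3.5]{Bailey}. The description of $G_2$ and its cosets below is classical.

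\begin{Lemma}\label{lm:groups}
\begin{enumerate}
\item[(i)] Let $g$ be an affine map of $\C^{2p+1}$ with integer coefficients. Suppose that composition with $\dot g$ permutes the set $\dot L=\{\dot\ell\colon\ell\in L\}$ if $p\ge3$, or the set $\pm\dot L$ if $p=2$. Then $g\in W_p$.
\item[(ii)] For $p\ge3$ we have $G_p=\Z^{2p+1}\rtimes(\Sym_{p+1}\times\Sym_p)$, and the $2p+2$ maps $\sigma_j$, $\kappa_i$ represent the cosets $G_pg$ in $W_p$. The group $G_2=\Z^5\rtimes\Sym_5$ has $12$ cosets in $W_2$.
\item[(iii)] Each element of $W_p\setminus G_p$ lies in $G_pg_0G_p$, where $g_0$ is $\sigma_p$, $\kappa_{p+1}$ or, if $p=2$, $-\id$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $W_p$ contains all integer translations, only linear parts matter.

Let $p\ge3$. The sum of the elements of $\dot L$ is $-p\dot\nu$. Hence a map as in (i) fixes $\dot\nu$ and permutes the entries $\dot\ell_{ij}$. Two distinct entries lie on a common line if and only if no other pair of entries has the same sum. The lines are the maximal sets of pairwise collinear entries, so they are permuted. Two distinct lines are disjoint exactly when both are rows or both are columns. The permutation is therefore a composition of a row permutation, a column permutation and possibly the transposition. All of these occur in $W_p$, which proves (i). The group $G_p$ is the stabilizer of the last column, so the coset $G_pg$ is determined by the line which $g$ moves to the last column. The orbits of $G_p$ on lines are the last column, the other columns, and the rows. This gives (ii) and (iii).

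Let $p=2$. Introduce coordinates $\rho_0,\dots,\rho_5$ with zero sum by
\[
\dot a_i=\rho_i+\rho_4+\rho_5\quad(i=1,2,3),\qquad \dot b_1=\rho_4-\rho_0,\qquad \dot b_2=\rho_5-\rho_0 .
\]
Permutations of $\a$ permute $\rho_1,\rho_2,\rho_3$, and those of $\b$ permute $\rho_4,\rho_5$. The linear parts of $\tau$, $\sigma_2$, $\kappa_3$ send $(\rho_0,\dots,\rho_5)$ to
\[
(\rho_0,\rho_3,\rho_4,\rho_5,\rho_1,\rho_2),\qquad
(\rho_5,\rho_1,\rho_2,\rho_3,\rho_4,\rho_0),\qquad
-(\rho_3,\rho_4,\rho_5,\rho_0,\rho_1,\rho_2),
\]
respectively. So the linear parts of $G_2$ form the group $\Sym_5$ fixing $\rho_0$, and those of $W_2$ form $\Sym_6\times\{\pm1\}$. The coset $G_2g$ is determined by $\rho_0\circ\dot g\in\{\pm\rho_0,\dots,\pm\rho_5\}$. This gives (ii) and (iii).

The set $\pm\dot L$ consists of the twenty forms $\rho_i+\rho_j+\rho_k$, $i<j<k$. The sum of their squares is a positive multiple of $\sum\rho_i^2$, so a linear map permuting them is orthogonal. It then permutes their shortest nonzero differences $\rho_i-\rho_j$. These form the root system $A_5$, whose automorphism group is $\Sym_6\times\{\pm1\}$ \cite[Section~12.2]{Humphreys}. This proves (i).
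\end{proof}

\begin{Lemma}\label{lm:W}
If $Y(\rr)$ has a companion with parameters $\rr'$, then $\rr'=g\rr$ for some $g\in W_p$.
\end{Lemma}

\begin{proof}
Choose $\vv\in\Lambda$ such that all the integers $m_\ell=\dot\ell(\dot\rr\vv)$ and $m'_\ell=\dot\ell(\dot\rr'\vv)$, $\ell\in L$, are nonzero. With $\delta=\det T$ and $(y)_m=\Gamma(y+m)/\Gamma(y)$, formulas \eqref{eq:det} and \eqref{eq:gauge} give
\begin{equation}\label{eq:dets}
\prod_{\ell\in L}\big(\ell(\rr)\big)_{m_\ell}
=\pm c_{\vv}^p\,\frac{\delta^{\vv}}{\delta}\prod_{\ell\in L}\big(\ell(\rr')\big)_{m'_\ell}.
\end{equation}
For an affine hyperplane $H\subset\C^N$ not parallel to $\vv$, define a homomorphism $K^\times\to\Z$ by
\[
\mu_H(\phi)=\sum_{k\in\Z}\ord_{H+k\vv}\phi .
\]
It vanishes on $\delta^{\vv}/\delta$, and its value on $c_{\vv}^p$ is divisible by $p$. The zeros or poles of $(y)_m$ are simple and represent each residue class modulo $m$ once. Hence $\mu_H\big((\ell(\rr))_{m_\ell}\big)$ equals $\operatorname{sgn}m_\ell$ if $H\subset\{\ell(\rr)\in\Z\}$, and is zero otherwise. The same holds for $\rr'$.

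The forms in $\dot L$ are pairwise non-proportional, and $\rr$, $\rr'$ are surjective. So at most one factor of each product in \eqref{eq:dets} contributes to $\mu_H$. Reducing modulo $p\ge2$, we see that one product contributes if and only if the other does. Thus there is a permutation $\ell\mapsto\ell^*$ of $L$ with $\{\ell(\rr')\in\Z\}=\{\ell^*(\rr)\in\Z\}$. This means that
\[
\ell(\rr')=\epsilon_\ell\,\ell^*(\rr)+k_\ell,\qquad \epsilon_\ell=\pm1,\quad k_\ell\in\Z .
\]
The same congruence gives $\epsilon_\ell\equiv1\pmod p$, so $\epsilon_\ell=1$ if $p\ge3$. Since $a_i=\ell_{i,p+1}$ and $b_j=1+\ell_{1,p+1}-\ell_{1j}$, we obtain $\rr'=g\rr$ with $g$ as in Lemma~\ref{lm:groups}(i).
\end{proof}

\section{Transformations of ${}_{p+m+1}F_{p+m}$ with $m$ unit shifts}\label{s4}

We begin with the extension of \eqref{eq:CKP} to $m$ unit shifts. Up to an integer translation, the same change of parameters results from applying \cite[Theorem~2]{KRP} twice, so the existence of such a formula is not new. We record a form with a simple polynomial on the right.

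\begin{Lemma}\label{lm:explicit}
Let $m\in\N_0$, $s=d+e-a-b-c-m$ and
\[
P(x)=\sum_{i=0}^m\lambda_i(x+c)_{m-i},\qquad
Q(x)=\sum_{i=0}^m\lambda_i\frac{x(x-1)\cdots(x-i+1)}{(d-c-m)_i(e-c-m)_i}.
\]
Then
\begin{equation}\label{eq:explicit}
F\big((a,b,c;d,e);P\big)=\frac{\Gamma(d)\Gamma(e)\Gamma(s)}{\Gamma(c)\Gamma(s+a)\Gamma(s+b)}
F\big((s,d-c-m,e-c-m;s+a,s+b);Q\big).
\end{equation}
\end{Lemma}

\begin{proof}
The coefficient of $\lambda_i$ on the left is $(c)_{m-i}\,{}_3F_2(a,b,c+m-i;d,e)$. By \eqref{eq:Thomae} it equals
\[
\frac{\Gamma(d)\Gamma(e)}{\Gamma(c)}\sum_{k=0}^\infty
\frac{\Gamma(s+i+k)(d-c-m+i)_k(e-c-m+i)_k}{\Gamma(s+a+i+k)\Gamma(s+b+i+k)\,k!}.
\]
The substitution $n=k+i$ turns this into the coefficient of $\lambda_i$ on the right.
\end{proof}

For $P=(x+f)(x+h)$ we have $(\lambda_0,\lambda_1,\lambda_2)=(1,f+h-2c-1,(f-c)(h-c))$. Then $Q$ is the polynomial $P_2$ of \cite{CKP}, and \eqref{eq:explicit} becomes \eqref{eq:CKP}.

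For free vectors $\rr$, $\rr'$ of order $p$ put
\begin{equation}\label{eq:C0}
C_0=\frac{\Gamma(\b)\Gamma(\nu(\rr))}{\Gamma(\b')\Gamma(\nu(\rr'))}\quad\text{if }p=2,\qquad C_0=1\quad\text{if }p\ge3 .
\end{equation}

\begin{Lemma}\label{lm:G}
If $\rr'=g\rr$ with $g\in G_p$, then $M(\rr)=C_0M(\rr')$. Consequently $\F(\rr)=C_0T_0\F(\rr')$ with $T_0\in\GL_p(K)$.
\end{Lemma}

\begin{proof}
The factor $C_0$ is multiplicative under composition, so it suffices to consider generators. For permutations the claim is obvious. For translations $C_0\in K$, and Lemma~\ref{lm:contig} applies. For $\tau$, formula \eqref{eq:Thomae} shows that the simple modules $M(\rr)$ and $C_0M(\tau\rr)$ have a common nonzero element, so they coincide.
\end{proof}

The next lemma excludes the remaining elements of $W_p$. Its proof uses the fact that the direction of $\F(\rr)$ is indeterminate where $a_1$ and $b_1$ are suitable negative integers.

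\begin{Lemma}\label{lm:local}
Let $\rr$ be free of order $p$, $g\in W_p\setminus G_p$ and $T\in\GL_p(K)$. Then the vectors $\F(\rr)$ and $T\F(g\rr)$ are linearly independent over $\M$.
\end{Lemma}

\begin{proof}
By Lemmas \ref{lm:groups}(iii) and \ref{lm:G} we may assume that $g$ is $\sigma_p$, $\kappa_{p+1}$ or $-\id$. For integers $1\le k\le l$ consider the affine subspace
\[
\Pi=\{\uu\colon a_1=-k,\ b_1=-l\}.
\]
A nonzero polynomial cannot vanish on all these subspaces. We can therefore fix $k$, $l$ such that $T$ is regular and invertible on a dense open subset of $\Pi$.

Consider the hyperplane of $\Pi$ on which the last top parameter of $g\rr$ vanishes. In the three cases this parameter is $1+a_{p+1}-b_p$, $a_{p+1}$, $-a_3$, respectively. On this hyperplane $a_2,\dots,a_p$ and $b_2,\dots,b_p$ remain independent, and $\nu(g\rr)=\pm\nu(\rr)$ is nonconstant. The bottom parameters of $g\rr$ there are
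\[
(\b_{[p]}+1-b_p,\ 2-b_p),\qquad (1+k,1-a_2,\dots,1-a_p),\qquad (l,-b_2),
\]
respectively. Each of them is nonconstant or a positive integer. Hence at a generic point of the hyperplane $\F(g\rr)$ is holomorphic and its first component equals $1$. It follows that $T\F(g\rr)$ is holomorphic, as a function on $\C^N$, and nonzero at each point of a dense open subset $\Pi'$ of $\Pi$.

Now take $\uu_0\in\Pi$ with $\operatorname{Re}\nu>p-1$ and $b_2,\dots,b_p\notin-\N_0$. For $\theta\in\C$, approach $\uu_0$ along a straight line on which $a_1=-k+\theta\varepsilon$, $b_1=-l+\varepsilon$ and the other components of $\rr$ are constant. Put
\[
\omega_n=\frac{(\a_{[1]})_n}{(\b_{[1]})_n\,n!},\qquad \x_n=(1,n,\dots,n^{p-1})^\top .
\]
As $\varepsilon\to0$, the terms of $\F(\rr)$ with $k<n\le l$ tend to zero. The sum over $n>l$ is $(a_1)_{l+1}/(b_1)_{l+1}$ times a series converging uniformly near $\uu_0$. Hence $\F(\rr)\to\h_0+\theta\h_1$, where
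\[
\h_0=\sum_{n=0}^k\frac{(-k)_n}{(-l)_n}\,\omega_n\x_n,\qquad
\h_1=(-1)^{l-k}\frac{k!}{l!}\sum_{n=l+1}^\infty\frac{(n-k-1)!}{(n-l-1)!}\,\omega_n\x_n .
\]
If $\a_{[1]}$ and $\b_{[1]}$ are positive, the weights of the vectors $\x_n$ inside both sums are positive. The ratio of the second component to the first is then at most $k$ for $\h_0$ and at least $l+1$ for $\h_1$. So $\h_0$ and $\h_1$ are linearly independent on a nonempty open subset of $\Pi$. Choose $\uu_0\in\Pi'$ in this subset.

If $\F(\rr)$ and $T\F(g\rr)$ were dependent, all their $2\times2$ minors would vanish. In the limit, $\h_0+\theta\h_1$ would be proportional to the nonzero value of $T\F(g\rr)$ at $\uu_0$ for every $\theta$. This contradicts the independence of $\h_0$ and $\h_1$.
\end{proof}

We can now prove the main result.

\begin{Theorem}\label{th:main}
Let $\rr$, $\rr'$ be free vectors of orders $p,p'\ge2$, and let $P\in K[x]$ satisfy $F(\rr;P)\not\equiv0$. An identity
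\[
F(\rr;P)=C\,F(\rr';Q)
\]
with $C$ of gamma type and $Q\in K[x]$ exists if and only if $p'=p$ and $\rr'=g\rr$, where
\[
g\in G_p=\begin{cases}\Z^5\rtimes\Sym_5,&p=2,\\ \Z^{2p+1}\rtimes(\Sym_{p+1}\times\Sym_p),&p\ge3.\end{cases}
\]
In this case $C$ is a rational multiple of the factor $C_0$ in \eqref{eq:C0}. For $C=C_0$ there is exactly one solution $Q_0$ of degree less than $p$, and the set of all solutions is $Q_0+\nabla_{\rr'}K[x]$.
\end{Theorem}

\begin{proof}
If $\rr'=g\rr$ with $g\in G_p$, then $Q$ exists for $C=C_0$ by Lemma~\ref{lm:G}. The description of all such $Q$ follows from Lemmas \ref{lm:contig} and \ref{lm:simple}.

Conversely, suppose that the identity holds. The simple modules $M(\rr)$ and $CM(\rr')$ have a common nonzero element, so they coincide. Hence $p'=p$ and $\F(\rr)=CT\F(\rr')$ with $T\in\GL_p(K)$. Thus $Y(\rr)$ is its own companion with parameters $\rr'$. Lemma~\ref{lm:W} gives $\rr'=g\rr$ with $g\in W_p$, and Lemma~\ref{lm:local} gives $g\in G_p$. By Lemma~\ref{lm:G} we also have $\F(\rr)=C_0T_0\F(\rr')$. Lemma~\ref{lm:schur} shows that $T_0=\gamma T$ with $\gamma\in K^\times$, whence $C=\gamma C_0$.
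\end{proof}

The theorem determines how many unit shifts are needed for the higher order analogues anticipated in \cite[Section~4]{CKP}.

\begin{Corollary}\label{cor:orders}
Let $0\le m\le n-2$, and consider ${}_{n+1}F_n$ with $m$ unit shifts and otherwise independent parameters. It has a two-term transformation which changes the unpaired parameters other than by permutations and integer translations if and only if $m=n-2$.
\end{Corollary}

\begin{proof}
Apply Theorem~\ref{th:main} with $p=n-m$. For $p=2$, formula \eqref{eq:explicit} is such a transformation.
\end{proof}

Karp and Prilepkina \cite[Theorem~1]{KP} consider the group $\mathcal T$ of all identities
\begin{equation}\label{eq:KP}
F(\rr;1+x/f)=C(\rr)\frac{\epsilon f+\lambda}{f}F(D\rr;1+x/\eta),\qquad \eta=\frac{\epsilon f+\lambda}{\alpha f+\beta}.
\end{equation}
Here $\rr=(a,b,c;d,e)$, $D$ is a unimodular integer affine map, $C$ is a ratio of products of gamma functions of integer affine forms, $\epsilon\in\{0,1\}$, and $\lambda$, $\alpha$, $\beta$ are rational in $\rr$. They denote by $\hat{\mathcal T}$ the subgroup generated by permutations and four explicit identities. They show in \cite[Section~3]{KP} that every $D\in G_2$ occurs in $\hat{\mathcal T}$, and conjecture that $\hat{\mathcal T}=\mathcal T$. They also leave unproved, in \cite[Section~2]{KP}, the last assertion of the next corollary.

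\begin{Corollary}\label{cor:KP}
We have $\mathcal T=\hat{\mathcal T}\cong\Z^5\rtimes\Sym_5$. The ratio $F(\rr;x)/F(\rr;1)$ is not of gamma type.
\end{Corollary}

\begin{proof}
Apply Theorem~\ref{th:main} to \eqref{eq:KP} with $\uu=(a,b,c,d,e,f)$. It shows that $D\in G_2$ and that $D$ determines the identity. Hence the identity belongs to $\hat{\mathcal T}$. If the ratio were of gamma type, it would be rational by the case $\rr'=\rr$ of the theorem, contrary to Lemma~\ref{lm:simple}.
\end{proof}

The group $\hat{\mathcal T}$ is described in \cite{KP} as a direct product. The product is only semidirect: no nonzero power of the translation $a\to a+1$ is central in $G_2$, whereas the centre of $\Z^5\times\Sym_5$ has finite index.

\begin{Example}
By Theorem~\ref{th:main}, one unit shift always suffices on the right when $p=2$. In the setting of \eqref{eq:CKP} we have $(x+f)(x+h)+\chi/s=\alpha x+\beta$, where
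\[
\alpha=f+h+\frac{ab+bc+ca-(d-1)(e-1)}{s},\qquad \beta=fh+\frac{abc}{s}.
\]
Lemma~\ref{lm:explicit} with $m=1$ shows that the left-hand side of \eqref{eq:CKP} equals
\[
\frac{\alpha\,\Gamma(d)\Gamma(e)\Gamma(s+1)}{fh\,\Gamma(c)\Gamma(s+a+1)\Gamma(s+b+1)}\,
{}_4F_3\!\left(\begin{matrix}s+1,d-c-1,e-c-1,\zeta+1\\ s+a+1,s+b+1,\zeta\end{matrix}\right),
\]
where $\zeta=\alpha(d-c-1)(e-c-1)/(\beta-\alpha c)$.
\end{Example}

\begin{Remark}
Theorem~\ref{th:main} does not cover constrained parameters, and it fails for them. Krattenthaler and Rivoal \cite{KR} found three-parameter families of two-term ${}_3F_2$ identities which do not follow from Thomae's relations. Freeness of $\rr$ alone is not enough either. Grouping the terms of $F(\rr;1)$ in pairs produces a series of the form \eqref{eq:F} and of order $2p+1$, with top parameters $\a/2$ and $(\a+1)/2$.
\end{Remark}

\section{Multi-term relations}\label{s5}

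Two classical $(p+1)$-term identities are rederived in \cite[formulas (5.1) and (5.3)]{CKP}. The first, due to N{\o}rlund \cite{Norlund}, expresses $F(\rr;1)$ through $F(\kappa_i\rr;1)$, $2\le i\le p+1$. The second expresses it through $F(\sigma_j\rr;1)$, $1\le j\le p$. Both have coefficients of gamma type. We show that no shorter relation between inequivalent series exists, even when unit shifts are allowed. For $p=2$, the fact that the six series with parameters $\sigma_j\rr$, $\kappa_i\rr$ satisfy common contiguous relations is proved in \cite{EI}.

\begin{Lemma}\label{lm:companions}
Let $\rr$ be free of order $p$. For every $g\in W_p$ there is a companion $Z_g=C_gT_g\F(g\rr)$ of $Y(\rr)$. If the cosets $G_pg_1,\dots,G_pg_p$ are distinct, then $Z_{g_1},\dots,Z_{g_p}$ are linearly independent over $\M$.
\end{Lemma}

\begin{proof}
Along with $w$ from \eqref{eq:w}, consider
\[
\tilde w(x)=\mathrm e^{\pi\mathrm i\nu}\,\frac{\Gamma(1-\b-x)\Gamma(-x)}{\Gamma(1-\a-x)} .
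\]
Like $w$, it satisfies $\tilde w(x+1)B(x+1)=\tilde w(x)A(x)$. The steps $a_i\to a_i+1$ and $b_j\to b_j-1$ multiply it by $x+a_i$ and $x+b_j-1$. For generic parameters with large $\operatorname{Re}\nu$,
\begin{equation}\label{eq:sums}
\begin{aligned}
\sum_{x\in-b_j+\Z}w(x)P(x)&=w(1-b_j)\,F\big(\sigma_j\rr;P(1-b_j+x)\big),\\
\sum_{x\in-a_i+\Z}\tilde w(x)P(x)&=\tilde w(-a_i)\,F\big(\kappa_i\rr;P(-a_i-x)\big).
\end{aligned}
\end{equation}
The ranges of summation are unchanged by integer translations of $\rr$. So the proof of Lemma~\ref{lm:contig} applies to these sums, with the same matrices. Taking $P=1,x,\dots,x^{p-1}$ gives companions for $g=\sigma_j$ and $g=\kappa_i$.

By Lemma~\ref{lm:G}, a companion with parameters $g\rr$ is also one with parameters $g'g\rr$ for every $g'\in G_p$. Further, if $\hat CTY(g\rr)$ is a companion of $Y(\rr)$ and $Z'$ is a companion of $Y(g\rr)$, then $\hat CTZ'$ is a companion of $Y(\rr)$ by \eqref{eq:gauge}. This proves existence for all $g\in W_p$. By Lemma~\ref{lm:schur}, the line $\M Z_g$ depends only on the coset $G_pg$.

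For $p=2$ independence follows from Lemma~\ref{lm:local}, applied to $g_1\rr$ and $g_2g_1^{-1}$. For $p\ge3$ we may assume that the maps are $\kappa_i$, $i\in I$, and $\sigma_j$, $j\in J$, where $|I|+|J|=p$. Choose a permutation $i\mapsto j(i)$ of $\{1,\dots,p+1\}$ with $j(i)\notin J$ for $i\in I$. Take a point at which $b_1,\dots,b_{p+1}$ are distinct modulo integers and $a_i=b_{j(i)}-1$ for all $i$. There $\nu=p$, and the series $F$ in \eqref{eq:sums} have non-integer bottom parameters. They are thus holomorphic at this point for $\deg P<p$.

Every line of $(\ell_{ij})$ contains a zero at the chosen point, so each series reduces to its first term. After the scalar factors $w(1-b_j)$ and $\tilde w(-a_i)$ are removed, our $p$ vectors take the values $(1,y,\dots,y^{p-1})^\top$. Here $y=1-b_j$ for $j\in J$ and $y=1-b_{j(i)}$ for $i\in I$. These numbers are distinct, so the Vandermonde determinant is nonzero.
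\end{proof}

Let $\R\subset\M$ be the ring of finite sums of functions of gamma type. Call two free vectors \emph{equivalent} if they have the same order $p$ and lie in one $G_p$-orbit. By Lemmas \ref{lm:contig} and \ref{lm:G}, contiguous relations, permutations and Thomae's formula reduce any $\R$-linear combination of series \eqref{eq:F} with free parameters to a combination of the functions in the next theorem.

\begin{Theorem}\label{th:multi}
Let $\rr_1,\dots,\rr_n$ be pairwise inequivalent free vectors of orders $p_1,\dots,p_n\ge2$. The functions
\[
F(\rr_t;x^k),\qquad 1\le t\le n,\quad 0\le k<p_t,
\]
are linearly dependent over $\R$ if and only if, for some $p$, there are $p+1$ vectors $\rr_t$ of order $p$ in one $W_p$-orbit.
\end{Theorem}

\begin{proof}
Suppose that $\rr_t=g_t\rr_1$ with $g_t\in W_p$ for $t=1,\dots,p+1$. By Lemma~\ref{lm:companions}, $Z_{g_{p+1}}=\sum_{t\le p}\phi_tZ_{g_t}$ with unique $\phi_t\in\M$. All these vectors solve the same system \eqref{eq:system}, so uniqueness gives $\phi_t^{\vv}=\phi_t$. Thus $\phi_t\in\R$, and the first component of the equality is a nontrivial relation.

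Conversely, suppose that for every $p$ each $W_p$-orbit contains at most $p$ of the vectors. Given a relation, choose functions $C_1,\dots,C_m$ of gamma type, linearly independent over $K$, whose $K$-span contains all its coefficients. Put $V_{t\mu}=C_\mu M(\rr_t)$. By Lemma~\ref{lm:simple}, the relation is trivial provided that the summation map $\bigoplus_{t,\mu}V_{t\mu}\to\M$ is injective.

Assume that it is not, and let $V$ be a simple submodule of its kernel. Each projection $V\to V_{t\mu}$ is zero or an isomorphism. After renumbering, the projection to $V_{11}$ is an isomorphism. Write $\rr_1=\rr=(\a;\b)$ and $p_1=p$. Multiplying everything by one function of gamma type, we may assume $C_1=\Gamma(\a)/\Gamma(\b)$, so that the components of $Y(\rr)$ form a basis of $V_{11}$. Lift this basis to $V$ and project it to $V_{t\mu}$. We obtain solutions $Z_{t\mu}$ of \eqref{eq:system} with
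\[
\sum_{t,\mu}Z_{t\mu}=0,\qquad Z_{11}=Y(\rr).
\]
If $Z_{t\mu}\ne0$, its components form a basis of $V_{t\mu}$. Then $p_t=p$, and $Z_{t\mu}$ is a companion with parameters $\rr_t$. Lemma~\ref{lm:W} gives $\rr_t=g_t\rr$ with $g_t\in W_p$. Lemma~\ref{lm:schur} gives $Z_{t\mu}=\gamma_{t\mu}C_\mu T_{g_t}\F(\rr_t)$ with $\gamma_{t\mu}\in K$. Setting $\gamma_{t\mu}=0$ when $Z_{t\mu}=0$, we get
\[
\sum_{t\colon\rr_t\in W_p\rr}\Big(\sum_\mu\gamma_{t\mu}C_\mu\Big)T_{g_t}\F(\rr_t)=0 .
\]
The outer sum has at most $p$ terms, which belong to distinct cosets. By Lemma~\ref{lm:companions} every inner sum vanishes. Hence all $\gamma_{t\mu}$ are zero, contradicting $Z_{11}\ne0$.
\end{proof}

\begin{Remark}
It is asked in \cite[Section~5]{CKP} whether the two identities recalled at the start of this section follow from each other by composition. Consider their instances at the vectors obtained from $\rr$ by permutations and the maps $\sigma_j$, $\kappa_i$.

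The vector $\kappa_i\sigma_j\rr$ differs from $\kappa_i\rr$ only by permutations. So N{\o}rlund's identity expresses every term of the second identity through $F(\kappa_i\rr;1)$, $2\le i\le p+1$. By Theorem~\ref{th:multi} the resulting coefficients cancel. Thus the second identity is an $\R$-linear combination of $p+1$ instances of the first.

The converse fails. Each instance of the second identity involves only series attached to columns of $(\ell_{ij})$, or only series attached to rows. In any combination of these instances the column terms therefore sum to zero on their own. N{\o}rlund's identity has exactly one column term, and it is nonzero.
\end{Remark}

\end{document}
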